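\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Global strong solutions of the shallow water system around rough quasi-solutions, with a uniform smallness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

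\begin{document}
\maketitle

\begin{abstract}
We study the viscous shallow water system in $\R^N$, $N\ge2$, without symmetry, near the quasi-solutions $u=-\mu\n\ln\rho$. Haspot obtained global solutions for continuous densities of critical regularity, under a supercritical smallness condition whose threshold depends on the critical norms. We remove both the regularity assumption on the density and this dependence. For the isothermal pressure the threshold depends only on a lower bound of the density, which may contain Dirac masses if $N=2,3$. For general pressures we treat bounded measurable densities of any amplitude. The main theorem also admits vacuum of finite order, and the solutions are unique. We require the effective velocity to be subcritical. An example of finite time breakdown shows that no such uniform threshold exists for critical perturbations.
\end{abstract}

\section{Introduction}

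The viscous shallow water system for a density $\rho$ and a velocity $u$ on $\R^N$, $N\ge2$, reads
\begin{equation}\label{sw}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\mu\dv(\rho Du)+\n P(\rho)=0.
\end{cases}
\end{equation}
We write $(\n u)_{ij}=\p_ju_i$, and $Du$, $Au$ for the symmetric and antisymmetric parts of $\n u$. After a change of time scale we take $\mu=1$. The pressure is smooth on $(0,\infty)$, with
$$P'(1)>0,\qquad |P'(\rho)|\le C(1+\rho)^{\gamma-1}\quad\text{for some }\gamma\ge1.$$
Apart from the pressure, \eqref{sw} is invariant under $(\rho,u)\mapsto(\rho,lu)(l^2t,lx)$. Norms that respect this scaling are called critical.

For barotropic fluids, global well-posedness with small critical data goes back to Danchin \cite{D}. It was extended to $L^p$ spaces in \cite{CD,CMZ,H2}, and the conditions on the low frequencies were relaxed in \cite{FZZ,GSY,CG}. In these works the density is continuous and uniformly close to a constant. Discontinuous densities are studied in \cite{Ho,DFP} for constant viscosities. Zodji \cite{Z} treats variable viscosities, with piecewise H\"older densities and a small jump of the viscosity.

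For large data, \eqref{sw} has global weak solutions \cite{VY,LX}. Global strong solutions are known under radial or circular symmetry \cite{H3,HMZ,HLM}. These results use the entropy of Bresch and Desjardins \cite{BD}, which is the energy of the \emph{effective velocity} $v=u+\n\ln\rho$. In terms of $v$ the system becomes (see \cite{BDZ,H3})
\begin{equation}\label{eff}
\begin{cases}
\p_t\rho-\Delta\rho+\dv(\rho v)=0,\\
\rho(\p_tv+u\cdot\n v)-\dv(\rho Av)+\n P(\rho)=0.
\end{cases}
\end{equation}

When $P=0$, any positive solution of the heat equation solves \eqref{eff} with $v=0$. These are the \emph{quasi-solutions} of Haspot. In \cite[Theorem 1]{H1} he takes $P=a\rho$ and
$$\rho_0=\rho_0^1e^{h_0},\qquad u_0=-\n\ln\rho^1_0+w_0,\qquad\rho_0^1\ge c>0,$$
where $\rho_0^1-1$ belongs to $B^0_{\infty,1}$ and to a second critical space. He obtains a global solution if $(h_0,w_0)$ is small in critical norms and $\rho^1_0-1$ is small in a norm with the scaling of $\dot B^{N/2-2}_{2,1}$. The proof uses Gronwall's lemma with the $L^1_t\mathrm{Lip}$ norm of the velocity of the quasi-solution. This is why $\rho_0^1$ must be continuous and why the threshold depends on its critical norms. In \cite{H3} he reaches bounded densities, but only for radial or one-dimensional flows, where $Av=0$, and without uniqueness.

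We remove these restrictions on $\rho_0^1$ without any symmetry. We prescribe $(\rho_0,v_0)$, so that $v_0=w_0+\n h_0$ for the data above, and set
$$\br=e^{t\Delta}\rho_0,\quad\bu=-\n\ln\br,\quad\bv=e^{t\Delta}v_0,\qquad \rho=\br e^h,\quad u=\bu+w,\quad z=v-\bv .$$
Thus $v=w+\n h$. From now on all Besov spaces are nonhomogeneous.

\begin{definition}
Fix $M\ge1$, $\alpha,\beta,\theta\ge0$, and real numbers $q,\sigma$ with
\begin{equation}\label{exp}
q>N+\alpha,\qquad\theta\Big(\frac12-\frac1q\Big)<\sigma<1-\beta(\gamma-1).
\end{equation}
The pair $(\rho_0,v_0)$ is \emph{admissible} if $\rho_0$ is a nonnegative measure such that, for $x\in\R^N$ and $0<r\le r'\le1$,
\begin{gather}
M^{-1}r^{N+\alpha}\le\rho_0(B(x,r))\le Mr^{N-\beta},\label{ball}\\
\rho_0(B(x,r'))\le M(r'/r)^Mr^{-\theta}\rho_0(B(x,r)),\label{doub}
\end{gather}
and if $\|v_0\|_{B^\sigma_{\infty,\infty}}\le M$. When $\beta=0$, we may assume $\|v_0\|_{B^\sigma_{q,\infty}}\le M$ instead.
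\end{definition}

After increasing $M$, condition \eqref{doub} follows from \eqref{ball} with $\theta=\alpha+\beta$. For doubling measures it holds with $\theta=0$. Let $\omega_y(x)=e^{-\langle x-y\rangle}$ and
\begin{gather*}
[f]_t=\sup_y\|f\|_{L^q(\omega_y\br(t))},\qquad\|f\|_{ul}=\sup_y\|f\|_{L^q(\omega_y)},\\
X(t)=\|\ln\rho\|_{L^\infty}+\|\n\rho\|_{ul}+\|u\|_{W^{1,\infty}}.
\end{gather*}

\begin{definition}
A \emph{strong solution} on $(0,T)$ with data $(\rho_0,v_0)$ is a solution of \eqref{sw} such that $X$ is locally bounded on $(0,T)$, $\p_t\rho,\p_tu,\n^2u\in L^q_{loc}$, and, for some $\varsigma>0$,
\begin{equation}\label{ic}
\|h\|_{L^\infty}+[z]_t+t^{1/2}\|w\|_{L^\infty}+t\|\n w\|_{L^\infty}=O(t^\varsigma)\quad\text{as }t\to0 .
\end{equation}
\end{definition}

Condition \eqref{ic} implies that $(\rho,\rho u)(t)\to(\rho_0,\rho_0v_0-\n\rho_0)$ in distributions. Our main result is the following.

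\begin{theorem}\label{th1}
There are $T_0,\e,C>0$, depending only on $N$, $P$, $M$ and the exponents in \eqref{exp}, such that the following holds for every admissible pair.
\begin{enumerate}
\item[(i)] There is a strong solution on $(0,T_0)$. Two strong solutions with these data coincide as long as both exist.
\item[(ii)] The solution is global if
$$\cE:=\|\br(1)-1\|_{L^2}+\int_0^1t^{-\frac{\beta(\gamma-1)}2}\|\n\sqrt{\br}\|_{L^2}\,dt+\sup_y\|v_0(\cdot+y)\|_{L^2(\rho_0)}\le\e .$$
In this case $X(t)\le C$ and $\|(\rho-1,u)(t)\|_{L^2}\le C\cE$ for all $t\ge T_0$.
\end{enumerate}
\end{theorem}

For the pressure of \cite{H1}, the smallness condition itself provides the constant $M$.

\begin{corollary}\label{c1}
Let $P=a\rho$ and $a,c>0$. There is $\e=\e(N,a,c)>0$ such that \eqref{sw} has a unique global strong solution whenever $\rho_0\ge c$, $\|v_0\|_{H^{N/2+1}}\le\e$, and either
\begin{enumerate}
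\item[(a)] $\|\rho_0-1\|_{B^{N/2-2}_{2,1}}\le\e$, or
\item[(b)] $N\le3$ and $\rho_0-1$ is a measure of total variation at most $\e$.
\end{enumerate}
If $N=2$, one may replace $H^{N/2+1}$ by $H^s$ for any fixed $s>1$.
\end{corollary}

\begin{corollary}\label{c2}
Let $M\ge1$ and $s>\frac N2-1$. There is $\e=\e(N,P,M,s)>0$ such that \eqref{sw} has a unique global strong solution whenever
$$M^{-1}\le\rho_0\le M,\qquad\|v_0\|_{H^s}\le M,\qquad\|\rho_0-1\|_{B^{-1}_{2,1}}+\|v_0\|_{L^2}\le\e .$$
\end{corollary}

\begin{remark}
Corollary \ref{c1} involves no critical norm of $\rho_0$, not even its supremum. Corollary \ref{c2} allows jumps of any size across arbitrary measurable sets. In all cases the density is H\"older continuous for $t>0$. To our knowledge, even local existence for such data is new without symmetry.
\end{remark}

\begin{remark}
For $P=a\rho$ and $\theta\le2$, condition \eqref{exp} can be met for all $N,\alpha,\beta$. So Theorem \ref{th1} applies to singular doubling measures and to doubling densities vanishing to any finite order. For $N=2$ and $P=a\rho^2$, it applies to unbounded densities $\rho_0\ge c$ that are uniformly locally in $L^p$, $p>2$.
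\end{remark}

\begin{remark}
We ask more than \cite{H1} in two respects: the decay at infinity is measured in $L^2$, and $v_0$ is subcritical. We do not treat densities vanishing on an open set, and we do not know whether $\e$ in Corollary \ref{c1} can be chosen independently of $c$.
\end{remark}

Corollary \ref{c1} is false for the critical perturbations of \cite{H1}, as our second theorem shows. Breakdown of radial flows is obtained in other settings in \cite{HL,S}.

\begin{theorem}\label{th2}
Let $N\ge2$, $P=a\rho$ and $\e>0$. There are radial functions $\rho_0^1\ge1$ and $h_0$, with $\rho_0^1$ smooth and
$$\|\rho^1_0-1\|_{B^{N/2-2}_{2,1}}+\|h_0\|_{B^{N/2}_{2,1}}\le\e,$$
such that the data $\rho_0=\rho^1_0e^{h_0}$, $u_0=-\n\ln\rho_0^1$ are admissible for some $M$ and the strong solution is not global.
\end{theorem}

For our data $\int_0^1\|\n\bu\|_{L^\infty}dt$ is in general infinite, so we need estimates in which this quantity does not appear. A localized Bresch--Desjardins estimate has this property. It controls the averages of $v$ at scales close to $\sqrt t$. At smaller scales the solenoidal part of $\rho v$ is diffused. Its potential part is described by a scalar which is transported up to an operator of order $-1$, thanks to a double commutator identity. This gives an $L^q$ bound for $v$ with $q>N$. Uniqueness is proved by duality. It uses only the one-sided bound $\n\bu\le\frac1{2t}$, which is Hamilton's matrix Harnack inequality \cite{Ha}.

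Section \ref{s2} collects estimates on the heat flow and on weighted spaces. Section \ref{s3} treats the equation for the effective velocity. The theorems and corollaries are proved in Section \ref{s4}, and two technical lemmas in the appendix.

\section{Heat flow and weighted spaces}\label{s2}

Unless stated otherwise, constants depend only on $N$, $P$, $M$ and the exponents. Let $G_t$ be the heat kernel. For $0<t\le1$ we put
$$\Lambda=\Lambda(t)=2+|\ln t|,\qquad\ell=\ell(t)=\sqrt{t/\Lambda}.$$
We also set
$$b=\beta(\gamma-1),\qquad\nu=\frac12\Big(1-\frac{N+\alpha}q\Big),\qquad\kappa=\frac\sigma2-\frac\theta2\Big(\frac12-\frac1q\Big).$$
By \eqref{exp}, $b<1-\sigma$ and $\nu,\kappa\in(0,\frac12)$.

\subsection{Estimates on the quasi-solution}

\begin{lemma}\label{l1}
For admissible data, $0<s<t\le1$ and $k\ge1$, we have
\begin{gather}
t^{\alpha/2}\lesssim\br(t)\lesssim t^{-\beta/2},\qquad[1]_t\lesssim1,\label{q1}\\
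|\n^k\ln\br|\le C_k\ell^{-k},\qquad|\p_t\ln\br|\lesssim\ell^{-2},\qquad\n\bu\le\tfrac1{2t}\mathrm{Id},\label{q2}\\
|\n G_{t-s}*(\br(s)F)|\lesssim\Big(\frac{\Lambda(t)}{t-s}\Big)^{\frac12}\br(t)^{1-\frac1q}\big(G_{t-s}*(\br(s)|F|^q)\big)^{\frac1q},\label{q3}\\
[\bv]_t+t^{\frac N{2q}}\|\bv\|_{L^\infty}\lesssim1,\qquad[\n^k\bv]_t+t^{\frac N{2q}}\|\n^k\bv\|_{L^\infty}\le C_kt^{\frac{\sigma-k}2}.\label{q4}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{q1} follow from \eqref{ball} by covering $\R^N$ with balls, and they hold for $t\le2$. Let $0\le s<t$, $\tau=t-s$, $j\ge0$ and $K=8(\alpha+\beta)+1$. Splitting the convolution at $|y|^2=K\tau\Lambda(t)$ gives
$$\Big(\frac{|\cdot|^j}{\tau^{j/2}}G_\tau\Big)*\br(s)\le(K\Lambda)^{j/2}\br(t)+C_je^{-K\Lambda/16}\br(2t-s)\le C_j\Lambda^{j/2}\br(t).$$
For $s=0$ this yields $|\n^k\br|\le C_k\ell^{-k}\br$, hence the first two bounds in \eqref{q2}. For $j=q/(q-1)$ it yields \eqref{q3}, by H\"older's inequality. The function $\br\,e^{|x|^2/4t}$ is a Laplace transform of a positive measure, so it is log-convex in $x$. This is the last bound in \eqref{q2}. Finally, \eqref{q4} follows from the usual heat estimates in Besov spaces, since $[f]_t\lesssim\|f\|_{L^\infty}$, and $[f]_t\lesssim\|f\|_{L^q}$ when $\beta=0$.
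\end{proof}

\subsection{Operators in weighted spaces}

A weight $W$ is \emph{tame} at scale $\ell$ if $|\n\ln W|\lesssim1/\ell$. By \eqref{q2}, for each fixed $j$ the weight $\omega_y\br(t)^j$ is tame at scale $\ell(t)$. It changes by a bounded factor during the time interval $[t-\ell^2,t]\subset[t/2,t]$.

An operator is \emph{local of order $k$} at scale $\ell$ if, after the dilation taking $\ell$ to $1$, it lies in a fixed bounded subset of $\mathrm{Op}\,S^k_{1,0}$ and its kernel is supported in $|x-y|\le C$. We denote by $\cM f(x)$ the mean of $|f|$ on $B(x,\ell)$.

\begin{lemma}\label{l2}
Let $W$ be tame, $0<\delta\le1$, and let $\|\cdot\|$ be the norm of $L^q(W)$.
\begin{enumerate}
\item[(a)] If $\tau$ is comparable to $\delta^2\ell^2$, then $\|G_\tau*|f|\|\lesssim\min(\|f\|,\delta^{-N}\|\cM f\|)$.
\item[(b)] If $T$ is local of order $0$, then $\|Tf\|\lesssim\|f\|$.
\item[(c)] If $T$ is local of order $-1$, then $\|Tf\|\lesssim\delta\|f\|+\delta^{-N}\|\cM f\|$.
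\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell=1$. Translation by $y$ has norm at most $e^{C|y|}$, and $G_\tau*|f|\lesssim\delta^{-N}G_C*\cM f$. This gives (a). For (b), apply the unweighted $L^q$ bound near each unit cube, where $W$ is comparable to a constant, and sum. For (c), let $f_\delta(x)$ be the mean of $f$ on $B(x,\delta)$, so that $|f_\delta|\le\delta^{-N}\cM f$. Averaging the identity $f(x)-f(x-y)=\dv\int_0^1yf(x-sy)ds$ gives $f-f_\delta=\dv F$ with $\|F\|\lesssim\delta\|f\|$. Now apply (b) to $T$ and to $T\dv$.
\end{proof}

Multiply the kernel of $(1-\Delta)^{-1/2}$ by a smooth radial cutoff equal to $1$ near $0$. The Fourier transform $\mathsf j$ of the product differs from $\langle\xi\rangle^{-1}$ by a Schwartz function. Let $J$ be the multiplier $\mathsf j(\ell\xi)$ and
$$R=\ell\n J,\qquad S=\mathrm{Id}+\ell^2\Delta J^2,\qquad\cB=-2\ell^2J^2\dv A .$$
Then $R$ and $\cB$ are local of order $0$, and $S$ is local of order $-2$. When $\ell=\ell(t)$, the operator $\ell^2\p_tR$ is also local of order $-2$, because $\ell\ell'\le1$ and $\xi\cdot\n_\xi(\xi/\langle\xi\rangle)=\xi/\langle\xi\rangle^3$. Since $2\dv A=\Delta-\n\dv$, every vector field $m$ satisfies
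\begin{equation}\label{dec}
m=Sm-R(R\cdot m)+\cB m,\qquad\cB\dv Am=\tfrac12\Delta\cB m .
\end{equation}

\begin{lemma}\label{l3}
For a vector field $V$, let $\cC_Vm=\sum_{i,j}\p_j[R_i,V_j]m_i$.
\begin{enumerate}
\item[(a)] If $W$ is tame, then $\|\cC_Vm\|_{L^q(W)}\lesssim(\|\n V\|_{L^\infty}+\ell^{-1}\|V\|_{L^\infty})\|m\|_{L^q(W)}$.
\item[(b)] At scale $\ell(t)$, the operator $\ell^2\cC_{\bu(t)}(\mathrm{Id}-\cB)$ is local of order $-1$.
\end{enumerate}
\end{lemma}

We shall also need a continuation criterion.

\begin{lemma}\label{l4}
If $(\rho_0-1,u_0)\in H^\infty$ and $\inf\rho_0>0$, then \eqref{sw} has a maximal solution with $(\ln\rho,u)\in C([0,T^*);H^\infty)$. If $T^*<\infty$, then $X$ is unbounded near $T^*$.
\end{lemma}

We call these solutions \emph{smooth}. Lemmas \ref{l3} and \ref{l4} are proved in the appendix.

\section{A linear equation with convection for the effective velocity}\label{s3}

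By \eqref{eff}, $z=v-\bv$ vanishes at $t=0$ and solves
\begin{equation}\label{zeq}
\rho(\p_tz+u\cdot\n z)-\dv(\rho Az)=\rho f,
\end{equation}
where
$$f=-P'(\rho)\n\ln\rho-\Delta\bv-u\cdot\n\bv+\dv A\bv+A\bv\,\n\ln\rho .$$
We define
$$\cN_t(w)=[w]_t+\ell[\n w]_t+t^{-\nu}\big(\ell\|w\|_{L^\infty}+\ell^2\|\n w\|_{L^\infty}\big).$$

\begin{proposition}\label{p1}
Let $T$ be so small that $\Lambda^2t^\nu\le1$ and $\Lambda\ell\le\frac12$ on $(0,T]$. Consider a smooth solution with admissible data such that, on $(0,T]$,
\begin{equation}\label{boot}
\|h\|_{L^\infty}\le1,\qquad[z]_t\le1,\qquad\cN_t(w)\le\Lambda^2 .
\end{equation}
Then $[z]_t\lesssim\Lambda^Ct^\eta$ on $(0,T]$, where $\eta=\min(\nu,\frac\kappa{N+1})$.
\end{proposition}

\begin{proof}
From \eqref{boot}, Lemma \ref{l1} and $\n h=v-w$ we get
\begin{equation}\label{cons}
\begin{gathered}{}
[v]_t\lesssim1,\qquad[\n h]_t\lesssim\Lambda^2,\qquad|P'(\rho)|\lesssim t^{-b/2},\\
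[\n\ln\rho]_t+\|u\|_{L^\infty}+\|\bv\|_{L^\infty}+\ell\|\n u\|_{L^\infty}\lesssim\ell^{-1}.
\end{gathered}
\end{equation}
We bound $A\bv\,\n h$ by $\|\n\bv\|_{L^\infty}[\n h]_t$, and use $[\n^k\bv]_t$ for the other terms containing $\bv$. Since $b<1-\sigma$, this gives
\begin{equation}\label{f}
[f]_t\lesssim t^{\sigma/2}\ell^{-2}.
\end{equation}

\emph{Step 1: local averages.} Fix $t$. Let $\lambda=\sqrt{t\Lambda(t)}$, $\phi(x)=\lambda^{-N}e^{-|x|/\lambda}$ and $\mathfrak e(s)=\phi*(\rho|z|^2)(s)$. Test \eqref{zeq} with $\phi(x-\cdot)z$. The term containing $Az$ and $\n\phi$ is absorbed by the dissipation $\phi*(\rho|Az|^2)$, up to $C\lambda^{-2}\mathfrak e$. Hence, pointwise in $x$,
$$\p_s\mathfrak e\le C\Big(\frac1{\lambda\ell(s)}+\frac1{\lambda^2}\Big)\mathfrak e+2\mathfrak e^{1/2}\big(\phi*(\rho|f|^2)\big)^{1/2}.$$
Since $\int_0^tds/\ell(s)\lesssim\lambda$, the Gronwall factor is bounded. With H\"older's inequality we obtain
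$$\mathfrak e(t)^{1/2}\lesssim\int_0^t(\phi*\br(s))^{\frac12-\frac1q}\big(\phi*(\br|f|^q)(s)\big)^{\frac1q}ds .$$
By \eqref{ball}, inequality \eqref{doub} extends to $r'>1$ with a larger constant in place of $M$. Therefore
$$\phi*\br(s)\lesssim\phi*\rho_0\lesssim\Lambda^Ct^{-\frac{\theta+N}2}\rho_0(B(\cdot,\sqrt t))\lesssim\Lambda^Ct^{-\theta/2}\br(t).$$
Moreover $\br(\cM z)^2\lesssim\Lambda^N\mathfrak e$ at time $t$, and $\phi*\omega_y\lesssim\omega_y$. Taking the $L^q(\omega_y)$ norm of $\br^{1/q}\cM z$, we conclude that
\begin{equation}\label{low}
[\cM z]_t\lesssim\Lambda^Ct^{-\frac\theta2(\frac12-\frac1q)}\int_0^t[f]_s\,ds\lesssim\Lambda^Ct^\kappa .
\end{equation}
From now on let $m=\rho z$ and $\delta=t^\eta$, so that $\delta^{-N}t^\kappa\le\delta$. We measure momenta by $[\,\cdot/\br]_t$, that is, with the tame weights $\omega_y\br^{1-q}$. By \eqref{low} and Lemma \ref{l2}(c),
\begin{equation}\label{neg}
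[\mathcal Tm/\br]_t\lesssim\Lambda^Ct^\eta\quad\text{for every local operator $\mathcal T$ of order $-1$.}
\end{equation}

\emph{Step 2: the solenoidal part.} Write $\wedge$ and $\odot$ for the antisymmetric and symmetric parts of the tensor product. Since $\n\ln\rho=z+\bv-u$ and $m\wedge z=0$, we have $\rho Az=Am+m\wedge(u-\bv)$. So \eqref{zeq} reads
\begin{equation}\label{meq}
\p_tm-\dv Am=-\dv(m\odot u+m\wedge\bv)+\rho f .
\end{equation}
Freeze $\ell=\ell(t)$ and apply $\cB$. By \eqref{dec}, the left side becomes $(\p_t-\frac12\Delta)\cB m$. Use Duhamel's formula on $[t-\tau,t]$ with $\tau=\delta^2\ell^2$. Lemma \ref{l2}(a),(b), together with \eqref{low} at time $t-\tau$, \eqref{cons} and \eqref{f}, gives
\begin{equation}\label{sol}
[\cB m/\br]_t\lesssim\delta^{-N}\Lambda^Ct^\kappa+\int_0^\tau\big(s^{-1/2}\ell^{-1}+\ell^{-2}\big)ds\lesssim\Lambda^Ct^\eta .
\end{equation}

\emph{Step 3: the potential part.} Let $g=R\cdot m$, where $\ell$ now depends on time. By antisymmetry, $R\cdot\dv(\rho Az)=0$. Hence \eqref{zeq} gives
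$$\p_tg+\dv(gu)=H:=-\cC_wm-\cC_{\bu}\cB m-\cC_{\bu}(\mathrm{Id}-\cB)m+(\p_tR)\cdot m+R\cdot(\rho f).$$
The first two terms are bounded by Lemma \ref{l3}(a), with \eqref{boot} and \eqref{sol}. The next two are bounded by Lemma \ref{l3}(b) and \eqref{neg}, and the last one by \eqref{f}. Altogether
$$[H/\br]_t\lesssim\Lambda^Ct^\eta\ell^{-2}\lesssim\Lambda^Ct^{\eta-1}.$$
Now $(\p_t+u\cdot\n)(g/\rho)=H/\rho$, and the measure $\rho\,dx$ is transported by $u$. Thus
$$\frac d{dt}\|g/\rho\|_{L^q(\omega_y\rho)}\le\|u\|_{L^\infty}\|g/\rho\|_{L^q(\omega_y\rho)}+\|H/\rho\|_{L^q(\omega_y\rho)} .$$
Here $\|u\|_{L^\infty}\lesssim\ell^{-1}$ is integrable, and $g(t)\to0$ as $t\to0$ because $z(0)=0$. So $[g/\br]_t\lesssim\Lambda^Ct^\eta$. The proposition follows from \eqref{dec}, \eqref{neg} and \eqref{sol}.
\end{proof}

\section{Proof of the theorems}\label{s4}

\subsection{Existence in Theorem \ref{th1}}

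\subsubsection*{Approximate solutions}

Admissibility is preserved by convolution with $G_{1/n}$. In case (ii) we take the data $(\br(1/n),\bv(1/n))$. By convexity, $\|\n\sqrt{\br(t)}\|_{L^2}$ is nonincreasing, and none of the three terms of $\cE$ increases under this regularization. We also have
\begin{equation}\label{l2rho}
\|\br(t)-1\|_{L^2}\lesssim\|\br(1)-1\|_{L^2}+\|\n\br(t)\|_{L^2},\qquad0<t\le1 .
\end{equation}
Averaging the square of the last term of $\cE$ over $|y|\le1$ shows that $v_0\in L^2$. So Lemma \ref{l4} applies to the regularized data.

In case (i) we take $\big(1+\chi_n(\br(1/n)-1),\ \chi_n\bv(1/n)\big)$. Here $\chi_n=\chi(\cdot/r_n)$, $\chi$ is a standard cutoff, and $r_n\to\infty$ fast enough. On each unit ball this density is then within a factor $2$ of a constant convex combination of $1$ and $\br(1/n)$. Hence the data are admissible with $CM$ in place of $M$.

In both cases we consider the maximal smooth solution and drop the index $n$.

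\subsubsection*{Uniform bounds for small times}

The inequalities \eqref{boot} hold near $t=0$, since $h(0)=0$, $z(0)=0$ and $\cN_t(w)$ stays bounded. Assume that they hold on $(0,T]$, with $T\le T_0$. We show that they improve by a factor $\frac12$ if $T_0$ is small enough. For $z$ this is Proposition \ref{p1}.

For $h$, the first equation of \eqref{eff} gives
$$\br(t)(e^{h(t)}-1)=-\int_0^t\n G_{t-s}*(\br e^hv)(s)\,ds .$$
We use \eqref{q3}, the bound $[v]_s\lesssim1$, and the inequalities $G_\tau*\omega_y\lesssim\omega_y$ and $G_\tau(x-\cdot)\lesssim\tau^{-N/2}\omega_x$. They give
\begin{equation}\label{h}
[h]_t\lesssim\Lambda\ell,\qquad\|h\|_{L^\infty}\lesssim\Lambda^{\frac12}t^{-\frac\alpha{2q}}\int_0^t(t-s)^{-\frac12-\frac N{2q}}ds\lesssim\Lambda^{\frac12}t^\nu .
\end{equation}

For $w$, we subtract the equation of the quasi-solution:
$$\p_tw-\dv Dw=F:=-u\cdot\n w-w\cdot\n\bu+Dw\,\n\ln\br+Du\,\n h-P'(\rho)\n\ln\rho .$$
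By \eqref{boot} and \eqref{cons}, $[F]_t\lesssim\Lambda^2\ell^{-2}$. The semigroup generated by $\dv D$ is
$$E(\tau)=e^{\tau\Delta/2}+\int_{\tau/2}^\tau\n\dv e^{s\Delta}\,ds ,$$
so the derivatives of order $k$ of its kernel are bounded by $C_k\tau^{-k/2}G_{2\tau}$. We combine Lemma \ref{l2}(a) with $\|G_{2\tau}*|\psi|\|_{L^\infty}\lesssim\tau^{-\frac N{2q}}t^{-\frac\alpha{2q}}[\psi]_t$ and $\ell^{1-\frac Nq}t^{-\frac\alpha{2q}}\le t^\nu$. For $\tau\le\ell^2$ and $k=0,1$ we get
$$\cN_t(E(\tau)\n^k\psi)\lesssim\tau^{-k/2}(\ell^2/\tau)^{\frac12+\frac N{2q}}[\psi]_t .$$
Let $\delta_0\in(0,1)$ be a constant. Apply Duhamel's formula on $[t-\delta_0^2\ell^2,t]$, and write $w=v-\n h$ at the initial time. By \eqref{h},
$$\cN_t(w)\le C\delta_0^{-3}\Lambda+C\delta_0^{1-N/q}\Lambda^2 .$$
Choosing first $\delta_0$ and then $T_0$ small, we obtain $\cN_t(w)\le\frac12\Lambda^2$.

By continuity and Lemma \ref{l4}, $T^*>T_0$. The bounds \eqref{boot}, \eqref{h} and the conclusion of Proposition \ref{p1} hold on $(0,T_0]$, uniformly in $n$. So do \eqref{ic} and a bound for $X$ on compact subintervals.

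\subsubsection*{Uniform bounds for large times}

Assume now that $\cE$ is small. We first show that the energy becomes small. Testing the second equation of \eqref{eff} with $v$ gives, on $(0,T_0]$,
$$\frac d{dt}\|\sqrt\rho\,v\|_{L^2}\lesssim t^{-b/2}\big(\|\n\sqrt{\br}\|_{L^2}+\|\sqrt\rho\,\n h\|_{L^2}\big).$$
The first equation gives the relative entropy identity
$$\frac d{dt}\int(\rho h-\rho+\br)+\int\rho|\n h|^2=\int\rho v\cdot\n h .$$
Let $V=\sup_{t\le T_0}\|\sqrt\rho\,v\|_{L^2}$. Since $h(0)=0$, we get
$$\|\sqrt\rho\,h\|^2_{L^\infty_{T_0}L^2}+\|\sqrt\rho\,\n h\|_{L^2_{T_0}L^2}^2\lesssim T_0V^2,\qquad V\lesssim\cE+T_0^{1-b/2}V .$$
We fix $T_0$ small enough that $V\lesssim\cE$. Then there is $t_1\in[T_0/2,T_0]$ with $\|\n\br(t_1)\|_{L^2}+\|h(t_1)\|_{H^1}\lesssim\cE$. By \eqref{l2rho} and $u=v+\bu-\n h$,
$$\|(\rho-1,u)(t_1)\|_{L^2}\lesssim\cE .$$

We know that $X\le C_1$ on $[T_0/4,T_0]$. Let $K>C_1$, and suppose that $X\le K$ on $[T_0/4,T]$ for some $T\ge T_0$. We write $o(1)$ for quantities that tend to $0$ with $\cE$, for fixed $K$, uniformly in $T$ and $n$.

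Define $\Pi$ by $\Pi''=P'/\rho$ and $\Pi(1)=\Pi'(1)=0$. The energy $\int\frac12\rho|u|^2+\Pi(\rho)$ is nonincreasing. It is comparable to $\|(\rho-1,u)\|_{L^2}^2$ as long as $\rho$ is uniformly close to $1$. Since $X$ controls a H\"older norm of $\rho$, interpolation and continuity in time give
$$\|(\rho-1,u)\|_{L^2}\lesssim\cE,\qquad\|\rho-1\|_{L^\infty}=o(1)\qquad\text{on }[t_1,T].$$
Moreover $\|\p_tu-\dv Du\|_{ul}\le C_K$. So Duhamel's formula on $[t-T_0/4,t]$ bounds $u(t)$ in $C^{1,s}$ for $0<s<1-N/q$. By interpolation, $\|u\|_{W^{1,\infty}}=o(1)$ on $[t_1,T]$.

It remains to bound $\n\rho$. Take the operators of Section \ref{s2} with $\ell=1$, and let $g=R\cdot(\rho v)$. As in Step 3 above,
$$\p_tg+\dv(gu)+P'(1)g=-\cC_u(\rho v)+R\cdot\big(P'(1)\rho u+(P'(1)-P'(\rho))\n\rho\big).$$
By Lemma \ref{l3}(a), the right side is $o(1)$ in $\|\cdot\|_{ul}$. Since $P'(1)>0$, the $L^q(\omega_y)$ estimate gives $\|g(t)\|_{ul}\le\|g(t_1)\|_{ul}+o(1)$. By \eqref{dec},
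$$\n\rho=S\n(\rho-1)-R\big(g-R\cdot(\rho u)\big).$$
Hence $X\le C_2+o(1)$ on $[t_1,T]$, with $C_2$ independent of $K$. Choose $K=\max(C_1,C_2)+1$, and then $\e$ small. By continuity and Lemma \ref{l4}, the solution is global and satisfies the bounds in (ii).

\subsubsection*{Compactness}

On compact subintervals of $(0,T_0)$, or of $(0,\infty)$ in case (ii), $X$ is bounded uniformly in $n$. The equations and interior parabolic estimates then bound $\p_t\rho^n$, $\p_tu^n$ and $\n^2u^n$ in $L^q_{loc}$. By Ascoli's theorem, a subsequence of $(\rho^n,u^n)$ converges locally uniformly, and its gradients converge weakly. This suffices to pass to the limit in \eqref{sw}. The heat flows of the regularized data converge, with all derivatives, locally uniformly for $t>0$. So all the bounds above, including \eqref{ic}, pass to the limit.

\subsection{Uniqueness in Theorem \ref{th1}}

Let $(\rho_i,u_i)$, $i=1,2$, be strong solutions with the same data. Constants may now depend on them. Set
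$$\varrho=\rho_1-\rho_2,\qquad U=u_1-u_2,\qquad m=\rho_1v_1-\rho_2v_2 .$$
By \eqref{eff} and the computation leading to \eqref{meq},
\begin{equation}\label{diff}
\begin{cases}
\p_t\varrho-\Delta\varrho=-\dv m,\\
\p_tm+\dv(m\odot u_1)-\dv Am=-\dv(\rho_2v_2\odot U)-\n(P(\rho_1)-P(\rho_2)).
\end{cases}
\end{equation}
We first work at small times. Let $\omega=\omega_0$ and $W=\br/\omega$. Denote by $\|\cdot\|$ and $\|\cdot\|_*$ the norms of $L^2(\omega\br)$ and $L^2(W)$ at the time under consideration. Put
\begin{gather*}
Z=\|U\|+\ell\|\n U\|+\ell^{-1}\|\varrho/\br\|,\qquad\cZ(t)^2=\frac1t\int_{t/2}^tZ^2ds,\\
\cD(t)=\sup_{0<s\le t}\ \sup\Big\{\int m(s)\cdot\psi:\ \|\psi\|_*+\ell(s)\|\n\psi\|_*\le1\Big\}.
\end{gather*}
By \eqref{ic}, $Z\lesssim\ell^{-1}$, and $\|m/\br\|+\|\varrho/\br\|\to0$ as $t\to0$. In particular $\cD$ is finite.

\emph{Step 1: the effective momentum.} Given $\psi(t)$ with $\|\psi\|_*+\ell\|\n\psi\|_*\le1$, solve backward the adjoint equation $\p_s\psi+D\psi\,u_1+\dv A\psi=0$. It can be written
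$$-(\p_s+u_1\cdot\n)\psi=\dv A\psi-A\psi\,u_1=W^{-1}\dv(WA\psi)-A\psi\,(w_1-\n\ln\omega).$$
By \eqref{ic}, the function $\Gamma=C(\|\n w_1\|_{L^\infty}+\ell^{-1}\|w_1\|_{L^\infty}+\ell^{-1})$ is integrable near $0$. It bounds both $|w_1-\n\ln\omega|^2$ and $W^{-1}|\p_sW+\dv(Wu_1)|$. The energy estimate therefore gives
$$\sup_{s\le t}\|\psi\|_*^2+\int_0^t\|A\psi\|_*^2\,ds\lesssim1 .$$
The derivative $\p_k\psi$ solves the same equation with the additional source $\p_ku_1\cdot\n\psi-A\psi\,\p_ku_1$. Using $\n\bu\le\frac1{2s}\mathrm{Id}$, we get
$$-\frac d{ds}\|\n\psi\|_*\le\Big(\frac1{2s}+C\Gamma\Big)\|\n\psi\|_*+C\ell^{-2}\|A\psi\|_* .$$
Hence
$$\sqrt s\,\|\n\psi(s)\|_*\lesssim\Lambda(t)^{1/2}+\int_s^t\frac{\Lambda(\tau)}{\sqrt\tau}\|A\psi\|_*\,d\tau\lesssim\Lambda(s)^{3/2}.$$
To construct $\psi$ on $[s,t]$ and justify these estimates, add $\epsilon W^{-1}\dv(W\n\psi)$ to the right side and let $\epsilon\to0$. The limit has $\n A\psi$ and $\p_s\psi$ in $L^2(s,t;L^2(W))$, so it may be used as a test function in \eqref{diff}.

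Sobolev's inequality on cubes of side $\ell$ and the bound $[v_2]_s\lesssim1$ give $\|v_2\odot U\|\lesssim s^\nu\ell^{-1}Z$. The same bound holds for $\|(P(\rho_1)-P(\rho_2))/\br\|$, because $b<1$. Testing \eqref{diff} with $\psi$, we obtain
\begin{equation}\label{u1}
\cD(t)\lesssim\int_0^ts^{\nu-1}\Lambda^2Z\,ds .
\end{equation}

\emph{Step 2: the density.} Let $\int_0^t\|F\|_*^2\le1$, and solve $-\p_s\phi-\Delta\phi=F$ with $\phi(t)=0$. Since $|\p_sW-\Delta W|\lesssim\ell^{-1}W$, the energy estimate gives $\int_0^t\|\n\phi\|_*^2\lesssim t$. Apply the same estimate to $\n\phi$, integrating the source by parts:
$$\int_s^t\|\n^2\phi\|_*^2\lesssim\int_s^t\big(\|F\|_*^2+\ell^{-2}\|\n\phi\|_*^2\big)\lesssim t\,\ell(s)^{-2}.$$
Summing over dyadic intervals, $\int_0^t(\|\n\phi\|_*+\ell\|\n^2\phi\|_*)\lesssim t$. As $\iint\varrho F=\iint m\cdot\n\phi$, duality gives
\begin{equation}\label{u2}
\int_0^t\|\varrho/\br\|^2ds\lesssim t^2\cD(t)^2 .
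\end{equation}

\emph{Step 3: the velocity.} With $\dot u_2=\p_tu_2+u_2\cdot\n u_2$, we have
$$\rho_1(\p_tU+u_1\cdot\n U)-\dv(\rho_1DU)=-\rho_1U\cdot\n u_2-\varrho\dot u_2+\dv(\varrho Du_2)-\n(P(\rho_1)-P(\rho_2)).$$
Take a backward parabolic cylinder $Q\subset[t/4,t]\times\R^N$ of radius comparable to $\ell(t)$. Rescale it to unit size, and divide the equations by the value of $\br$ at its center. Then the $\rho_i$ are comparable to $1$, the $u_i$ are bounded in $L^\infty W^{1,\infty}$, the $\n\rho_i$ are bounded in $L^\infty L^q$, and the pressure law is uniformly Lipschitz. Interior maximal regularity for $\p_t-\dv D$ bounds $\dot u_2$ locally in $L^pL^q$, with $p=2q/(q-N)$.

Test the equation with $\zeta^2U$, where $\zeta$ vanishes near the parabolic boundary of $Q$. By the Gagliardo--Nirenberg inequality,
$$\iint|\varrho|\,|\dot u_2|\,\zeta^2|U|\lesssim\|\varrho\|_{L^2(Q)}\|\zeta U\|_{L^{\frac{2q}N}L^{\frac{2q}{q-2}}}\lesssim\|\varrho\|_{L^2(Q)}\|\zeta U\|_{L^\infty L^2\cap L^2H^1}.$$
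All other terms have bounded coefficients. So Korn's inequality yields
\begin{equation}\label{cacc}
\|\zeta U\|_{L^\infty L^2\cap L^2H^1}\lesssim\|(U,\varrho)\|_{L^2(Q)} .
\end{equation}
Scaling back and summing over cylinders with the weight $\omega\br$, we find
\begin{equation}\label{u3}
\cZ(t)^2\lesssim\frac1t\int_{t/4}^t\big(\|U\|^2+\ell^{-2}\|\varrho/\br\|^2\big)ds .
\end{equation}

\emph{Step 4: conclusion.} Testing the identity $\rho_1U=m-\n\varrho-\varrho u_2$ with $\omega U$ gives $\|U\|^2\lesssim Z(\cD+\ell^{-1}\|\varrho/\br\|)$. With \eqref{u2} and \eqref{u3}, this implies
$$\cZ(t)^2\lesssim\big(\cZ(t)+\cZ(t/2)\big)\Lambda^{1/2}\cD(t),\qquad\text{so}\qquad\cZ(t)\le\tfrac14\cZ(t/2)+C\Lambda^{1/2}\cD(t).$$
Since $\cZ\lesssim\ell^{-1}$, iteration gives $\cZ\lesssim\Lambda^{1/2}\cD$. Then \eqref{u1} gives $\cD(t)\lesssim t^\nu\Lambda^{5/2}\cD(t)$. Hence $\cD$ and $\cZ$ vanish for small $t$.

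Finally, suppose that the solutions agree at a time $t_0>0$. On compact time intervals starting at $t_0$, \eqref{cacc} holds on unit balls with $\zeta$ independent of time. Sum over the balls, and use the equation $\p_t\varrho+\dv(\varrho u_1)=-\dv(\rho_2U)$. With all norms now in $L^2(\omega)$, we get
$$\|U(t)\|^2+\int_{t_0}^t\|\n U\|^2\lesssim\int_{t_0}^t\|(U,\varrho)\|^2,\qquad\|\varrho(t)\|\lesssim\int_{t_0}^t\|(U,\n U)\| .$$
Gronwall's lemma completes the proof of Theorem \ref{th1}.\qed

\subsection{Proof of Theorem \ref{th2}}

Fix a radially nondecreasing function $H\le0$, supported in $B(0,2)$, smooth away from $0$, and equal to $16|x|^{1/2}-17$ on $B(0,1)$. For $0<d\le1\le K$ let
$$\rho_0^1=1+Ke^{-\langle x\rangle},\qquad h_0=d\,H(x/d).$$
Then $|u_0|\le1$. The field $v_0=\n h_0$ points outward, and $|v_0|=8\sqrt{d/|x|}$ on $B(0,d)$. Since $v_0\in H^s$ for all $s<\frac{N-1}2$, the data are admissible with $\alpha=\beta=\theta=0$, $q$ close to $N$ and $\sigma$ small.

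We shall show that for each $d$ there is $K$ such that the solution is not global for any sufficiently small $a$. This proves the theorem. Indeed, the scaling with parameter $l\ge1$ replaces $a$ by $l^2a$, and
$$\|h_0(l\cdot)\|_{B^{N/2}_{2,1}}\le C_Nd,\qquad\|\rho^1_0(l\cdot)-1\|_{B^{N/2-2}_{2,1}}\le C_N\|\rho^1_0(l\cdot)-1\|_{H^{N/2-1}}\le C_NK/l .$$

Suppose that the solution is global. By uniqueness it is invariant under $O(N)$. So $Au=0$ and
$$(\p_t+u\cdot\n)v=a(u-v),\qquad\mathcal Lu=a(u-v),\qquad\mathcal L:=\p_t+(2u-v)\cdot\n-\Delta .$$
We have $\rho_0\in C^{1/2}$ and $\n\rho_0\in L^q$. So for small $t$, \eqref{boot} gives $\|(u,v)\|_{ul}\le C\Lambda^2$ and $\|\n u\|_{L^\infty}\le Ct^{\varsigma-1}$ for some $\varsigma>0$. Duhamel's formula from $t=0$ yields
$$\|u(t)-e^{t\Delta}u_0\|_{W^{1,\infty}}\le C\int_0^t(t-s)^{-\frac12-\frac N{2q}}\Lambda^2\big(1+\|\n u\|_{L^\infty}\big)ds .$$
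After finitely many iterations, we see that $\n u$ is bounded near $t=0$ and that $u(t)\to u_0$ uniformly. The flow $\Phi_t$ of $u$ is thus bi-Lipschitz.

\emph{The velocity stays bounded.} Let $T\ge1$ and $aT\le\frac12$. As long as $t\le T$ and $|u|\le2$, the equation for $v$ gives
\begin{equation}\label{lag}
|v(t,\Phi_t)-e^{-at}v_0|\le2aT\le1 .
\end{equation}
In particular $|v|\le1$ outside $B(0,2+2T)$. Choose a vector field $\xi\in C_c^\infty$ equal to $x$ on this ball. Then $\mathcal L(u-a\xi)=-au$ on the ball, so $|\mathcal L(u-a\xi)|\le C_Ta$ everywhere. The maximum principle applies, since the drift is bounded in $\|\cdot\|_{ul}$ and $q>N$. It gives $|u|\le1+C_Ta$. For small $a$, therefore, $|u|\le2$ and \eqref{lag} hold on all of $[0,T]$.

\emph{The central mass is confined.} Use radial coordinates, and let $r=\Phi_t(y)$ with $0<y\le d$. By \eqref{lag},
$$\p_r\ln\rho=v-u\ge4\sqrt{d/y}-3\ge\sqrt{d/y}\qquad\text{on }(0,r).$$
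Hence
$$\mathfrak m(y):=\int_0^y\rho_0s^{N-1}ds=\int_0^r\rho\,s^{N-1}ds\le\sqrt{y/d}\;\rho(t,r)r^{N-1}.$$
We also have $\rho r^{N-1}\p_y\Phi_t=\mathfrak m'(y)\le C_N\mathfrak m(y)/y$. So $\p_y\Phi_t\le C_N/\sqrt{yd}$, and $\Phi_t(d)\le2C_N$. It follows that
$$\int\rho(T)G_1\ge c_NKd^N .$$

\emph{The central mass must spread.} Since $v_0$ points outward and $\n G$ points inward, \eqref{eff} and \eqref{lag} give
$$\frac d{dt}\int\rho\,G_{T+1-t}=\int\rho v\cdot\n G_{T+1-t}\le2aT\int\rho|\n G_{T+1-t}|\le C_{T,K}\,a .$$
The last step uses $|\Phi_t(x)-x|\le2T$. As $\rho_0\le\rho_0^1$, we obtain
$$\int\rho(T)G_1\le1+C_NKT^{-N/2}+C_{T,K}\,a .$$
Choose $K$ with $c_NKd^N>3$, then $T$ large, then $a$ small. The two bounds are contradictory.\qed

\subsection{Proof of Corollaries \ref{c1} and \ref{c2}}

In both corollaries $\alpha=b=0$. If $\rho_0\ge c$, the heat estimates for dyadic blocks give
\begin{equation}\label{bes}
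\|\br(1)-1\|_{L^2}+\int_0^1\|\n\sqrt{\br}\|_{L^2}dt\le C_c\|\rho_0-1\|_{B^{-1}_{2,1}} .
\end{equation}
For Corollary \ref{c2}, take $\beta=\theta=0$, $q$ close to $N$ and $\sigma$ small, so that $H^s\subset B^\sigma_{q,\infty}$. Then $\cE\lesssim\e$ by \eqref{bes}.

For Corollary \ref{c1}, assume $\e\le1$. In case (a), $B^{N/2-2}_{2,1}\subset B^{-1}_{2,1}\cap B^{-2}_{\infty,\infty}$. The first embedding lets us use \eqref{bes}. The second gives $\br(t)\le C_N/t$, hence $\rho_0(B(x,r))\le C_Nr^{N-2}$. So we may take $\beta=\theta=2$, any $q>N$, and $1-2/q<\sigma<1$.

In case (b) we take $\beta=\theta=N$, $q$ close to $N$, and $\frac N2-\frac Nq<\sigma<1$, which is possible for $N\le3$. Let $\lambda=|\rho_0-1|$. Then $G_t*\lambda\le\br+1\le C_c\br$, so by the Cauchy--Schwarz inequality
$$\int\frac{|\n\br|^2}{\br}\le C_c\int\frac{|\n G_t|^2}{G_t}*\lambda\lesssim\frac\e t .$$
Also $\|\br(1)-1\|_{L^2}\lesssim\e$.

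In both cases, for $s>N/2$, summing over unit cubes gives $\|v_0(\cdot+y)\|_{L^2(\rho_0)}\lesssim\|v_0\|_{H^s}$. Moreover $H^s\subset B^\sigma_{\infty,\infty}$ if $s\ge N/2+\sigma$. When $N=2$, $\sigma$ may be taken arbitrarily small. Thus $M$ depends only on $N$, $c$ and $s$, and $\cE\lesssim\sqrt\e$. Theorem \ref{th1} applies.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l3}]
Rescale to $\ell=1$. We use the commutator theorem of Calder\'on and Coifman--Meyer (\cite{CM}, see also \cite[\S3.6]{T}): if $T\in\mathrm{Op}\,S^1_{1,0}$ and $1<q<\infty$, then
$$\|[T,V]f\|_{L^q}\le C\|V\|_{W^{1,\infty}}\|f\|_{L^q}.$$
Since $\cC_Vm=\sum_{i,j}[\p_jR_i,V_j]m_i-(\dv V)R\cdot m$, this proves (a) for $W=1$. The kernel is supported in $|x-y|\le C$, so the weighted bound follows as in Lemma \ref{l2}(b).

For (b), the rescaled field $V=\ell\bu(\ell\,\cdot)$ is bounded with all its derivatives, by \eqref{q2}. So $\cC_V$ is local of order $0$. Since $\sum_iR_i^2=S-\mathrm{Id}$, we have the identity
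$$2\sum_i[R_i,V_j]R_i=[S,V_j]-\sum_i[R_i,[R_i,V_j]] .$$
Each commutator of scalar operators lowers the order by one, so the right side has order $-2$. Hence $\cC_VR$ has order $-1$. By \eqref{dec}, so does $\cC_V(\mathrm{Id}-\cB)=\cC_VS-\cC_VR(R\,\cdot)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
Local existence and uniqueness in $H^{k+1}$, for large $k$, is the classical theory of symmetrizable hyperbolic-parabolic systems \cite{K}. The existence time depends only on the norm of the data and on $\inf\rho_0$. It therefore suffices to bound $(\varphi,u)$ in $H^{k+1}$, where $\varphi=\ln\rho$, as long as $X$ is bounded. We have
$$\p_t\varphi+u\cdot\n\varphi=-\dv u,\qquad\p_tu-\dv Du=-u\cdot\n u+Du\,\n\varphi-P'(e^\varphi)\n\varphi .$$
With constants depending on the bound for $X$, the energy method and Moser's inequalities give
$$\frac d{dt}\|(\varphi,u)\|^2_{H^{k+1}}+\tfrac12\|\n u\|^2_{H^{k+1}}\lesssim\|(\varphi,u)\|_{H^{k+1}}^2+\sum_{i+j\le k}\big\||\n^{i+1}u|\,|\n^{j+1}\varphi|\big\|_{L^2}^2 .$$
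Let $q^*=2q/(q-2)$. On a unit cube $Q$, the Gagliardo--Nirenberg inequalities bound the $L^2$ norm of each product by
$$C\|\n u\|_{L^\infty}\|\n\varphi\|_{H^k(Q)}+C\|\n\varphi\|_{L^q(Q)}\|\n u\|_{W^{k,q^*}(Q)} .$$
Since $q>N$, the last norm is at most $\epsilon\|\n u\|_{H^{k+1}(Q)}+C_\epsilon\|\n u\|_{H^k(Q)}$. We square, sum over the cubes, take $\epsilon$ small and apply Gronwall's lemma.
\end{proof}

\end{document}
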